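\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\begin{frontmatter}

\title{Square Class Topologies and Finitely Generated Witt Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorenz and Sch\"onert showed by computer search that quaternionic structures of order at most $7$ satisfying $AP_3$ are of elementary type, and hence so are Witt rings of fields with at most $2^7$ square classes. We give a short proof of the statement on fields, for any finite number of square classes. It combines a topological argument of Pstr\k{a}gowski with elementary valuation theory and uses neither computation nor Galois theory. We do not recover the statement on abstract structures. In that direction we prove that a counterexample of least order has no value group of index $2$.
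\end{abstract}

\end{frontmatter}

\section{Introduction}

Unless we say otherwise, vector spaces in this article are over $\F_2$.

The Witt ring of a field of characteristic not $2$ is determined by its square class group, the class of $-1$, and the pairs of square classes whose quaternion algebra splits. Marshall \cite{Marshall} axiomatized these data as \emph{quaternionic structures}. His Elementary Type Conjecture says that the finite ones arise from a short list by direct products and group extensions. The \emph{order} of a structure is the dimension of its square class group. Carson and Marshall \cite{CM} verified the conjecture up to order $5$, and Lorenz and Sch\"onert obtained the following result by a search that took more than $200$ days of processor time.

\begin{theorem}[Lorenz, Sch\"onert \cite{LS}]\label{thm:LS}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Quaternionic structures of order at most $7$ satisfying $AP_3$ are of elementary type.
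\item Witt rings of fields of characteristic not $2$ with at most $2^7$ square classes are of elementary type.
\end{enumerate}
\end{theorem}

Recently, Pstr\k{a}gowski \cite{P} proved the Elementary Type Conjecture for finitely generated maximal pro-$\ell$ Galois groups. By the work of Jacob and Ware \cite{JW}, this gives (b) for any finite number of square classes. His argument needs a field and does not give (a).

Our aim was a simpler proof of all of Theorem \ref{thm:LS}, and we reach it only in part. We prove (b) in every finite order (Theorem \ref{thm:fields}). \emph{We do not prove (a)}, which in orders $6$ and $7$ still depends on the search in \cite{LS}. Towards (a), we show that a counterexample of least order has no value group of index $2$ (Theorem \ref{thm:index2}).

The two main ideas in our proof of (b) are Pstr\k{a}gowski's: indecomposability produces a valuation, and one should start from a finest compatible valuation. Section \ref{sec:top} is a condensed version, with full proofs, of \cite[Section 2]{P}. The simplification lies in the remaining steps. We run the induction on the quaternionic structure itself, which removes Galois cohomology, decomposition groups and the translation of \cite{JW}. We also replace Efrat's theorem on henselian fields of mixed characteristic \cite[Theorem 6.3]{Efrat} by a pigeonhole argument, Lemma \ref{lem:dyadic}. Besides textbook facts on valuations and quaternion algebras, we use only the theorems of Hales--Jewett and Kowalsky--D\"urbaum.

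Value groups of index $2$ were studied by Fitzgerald and Yucas \cite{FY} and by Fitzgerald \cite{Fitz}, who characterized Witt rings having certain direct factors in terms of them. Counting arguments for abstract Witt rings go back to \cite{FYcomb}. To our knowledge, Theorem \ref{thm:index2} is new.

Sections \ref{sec:qs} and \ref{sec:etc} fix the notation. Section \ref{sec:pres} introduces the class of structures on which we induct. Section \ref{sec:top} constructs a valuation, and Section \ref{sec:fields} completes the proof for fields. Section \ref{sec:index} treats abstract structures and is independent of Sections \ref{sec:pres} to \ref{sec:fields}.

\section{Quaternionic Structures}\label{sec:qs}

We write square class groups additively and quaternions as products.

\begin{definition}
A \emph{structure} is a finite vector space $V$ with an element $\eps$ and a symmetric bilinear map $(a,b)\mapsto ab$ into a vector space $B$ such that
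\begin{enumerate}[label=(S\arabic*)]
\item $a(a+\eps)=0$ for all $a\in V$;
\item if $ab=cd$, then there is $z\in V$ with $az=cz=ab$.
\end{enumerate}
We call $a$ and $c$ the \emph{slots} in (S2). The \emph{order} of $V$ is $\dim V$, its \emph{quaternions} are the products $ab$, and $K(a):=\{b\mid ab=0\}$ is the \emph{value group} of $a$. For $X\subset V$ we put $X^\perp:=\bigcap_{x\in X}K(x)$. The structure is \emph{nondegenerate} if $V^\perp=0$.

A \emph{zero pair} is a pair $(a,b)$ with $ab=0$. It is \emph{trivial} if $a=0$, $b=0$ or $a+b=\eps$. An \emph{isomorphism} is a linear bijection that preserves $\eps$ and matches the zero pairs.
\end{definition}

\begin{remark}
These are the finite linked quaternionic mappings of Marshall and Yucas \cite{MY}, that is, the finite quaternionic structures satisfying $AP_3$; see also \cite[Section 4]{LS}. A field $F$ of characteristic not $2$ with finitely many square classes defines a structure $V_F:=F^\ast/F^{\ast2}$. Here $\eps$ is the class of $-1$, and $ab$ is the Brauer class of the quaternion algebra $(a,b)_F$. Axiom (S2) is the Common Slot Theorem \cite[III.4.13]{Lam}.
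\end{remark}

\section{The Elementary Type Conjecture}\label{sec:etc}

\begin{definition}\label{def:et}
The \emph{direct product} of structures $V_1,V_2$ is $V_1\oplus V_2$ with the element $\eps_1+\eps_2$ and the componentwise product in $B_1\oplus B_2$. A structure is \emph{decomposable} if it is isomorphic to a direct product of two nonzero structures.

The \emph{group extension} of a structure $H$ is $H\oplus\F_2t$ with the same $\eps$ and
\[(x+\lambda t)(x'+\lambda't):=(xx',\ \lambda x'+\lambda'x+\lambda\lambda'\eps)\in B\oplus H.\]
Its nontrivial zero pairs are those of $H$. We call the elements $w\notin H$ \emph{ramified}; they satisfy $K(w)=\{0,w+\eps\}$.

A structure is of \emph{local type} if it is nondegenerate of order at least $3$ and has exactly two quaternions. It is of \emph{elementary type} if it arises from structures of order at most $1$ and structures of local type by direct products and group extensions.
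\end{definition}

The Witt ring of $F$ is of elementary type precisely when $V_F$ is.

\begin{lemma}\label{lem:recognize}
Let $V$ be a structure.
\begin{enumerate}[label=(\alph*)]
\item Let $V=X\oplus Y$ with $XY=0$. Suppose that $xx'=yy'$ implies $xx'=0$ for $x,x'\in X$ and $y,y'\in Y$. Then $X$ and $Y$ are structures and $V\cong X\times Y$.
\item Let $H$ be a subspace containing $\eps$ and both members of each nontrivial zero pair. Then $H$ is a structure and $V$ is an iterated group extension of $H$.
\item If $V$ is indecomposable of order at least $2$, it is nondegenerate.
\item If $V$ is nondegenerate with at most two quaternions, it is of elementary type.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Projecting $\eps$ and the element $z$ of (S2) gives the axioms for $X$ and $Y$. By hypothesis, $V$ has the zero pairs of $X\times Y$.

(b): For $0\ne a\in H$ we have $K(a)\subset H$. So for $b\in H$, every solution of $az=ab$ lies in $H$, and (S2) holds in $H$. The zero pairs of $V$ are those of the iterated extension.

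(c): Otherwise apply (a) to a one-dimensional subspace of $V^\perp$ and a complement.

(d): Only order $2$ needs an argument. Choose a one-dimensional subspace $H$ containing $\eps$. Every $w\notin H$ has $K(w)=\{0,w+\eps\}$, so (b) applies.
\end{proof}

\section{Presentations by Fields}\label{sec:pres}

The induction requires a class of structures that contains all $V_F$ and is visibly closed under passing to factors and residue fields.

\begin{definition}
A \emph{presentation} of a structure $V$ consists of a field $F$ of any characteristic with finitely many square classes and a surjective homomorphism $q:F^\ast\to V$ with $q(-1)=\eps$ such that
\begin{enumerate}[label=(P\arabic*)]
\item $q(x)\,q(1-x)=0$ for all $x\in F\setminus\{0,1\}$;
\item every nontrivial zero pair equals $(q(x),q(1-x))$ for some $x$.
\end{enumerate}
A valuation ring $(\OO,\mm)$ of $F$ is \emph{compatible} if $q(1+\mm)=0$.
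\end{definition}

\begin{lemma}\label{lem:pres}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every structure $V_F$ has a presentation.
\item If $V_1\times V_2$ has a presentation, then so do $V_1$ and $V_2$.
\item If $V$ has a presentation, then $V$ is an iterated group extension, possibly with zero steps, of a structure $H$ that has a presentation $(k,\bar q)$ whose only compatible valuation ring is $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Let $q$ be the canonical map. The algebra $(a,b)_F$ splits if and only if $aX^2+bY^2=Z^2$ has a nonzero solution. For a nontrivial zero pair we have $XYZ\ne0$, and we take $x=aX^2/Z^2$.

(b): Compose $q$ with the projection. A nontrivial zero pair of $V_i$ is also one of $V_1\times V_2$.

(c): The ring $F$ is compatible. The intersection of a chain of compatible valuation rings is compatible, as its maximal ideal is the union of theirs. So there is a minimal compatible ring $\OO$. Let $k$ be its residue field and $H:=q(\OO^\ast)$. Then $k$ has finitely many square classes, and $q$ induces a surjection $\bar q:k^\ast\to H$ satisfying (P1).

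If $x\in\mm$, $1-x\in\mm$ or $x^{-1}\in\mm$, then $(q(x),q(1-x))$ is trivial. Hence every nontrivial zero pair comes from an $x$ with $x,1-x\in\OO^\ast$. This gives (P2) for $\bar q$, and Lemma \ref{lem:recognize}(b) applies to $H$. A compatible valuation ring of $k$ other than $k$ would lift to a compatible ring strictly contained in $\OO$.
\end{proof}

\section{The Square Class Topology}\label{sec:top}

The arguments of this section are taken from \cite[Section 2]{P}. Let $V$ be an indecomposable structure of order $n\ge2$ with a presentation $(F,q)$. Then $V$ is nondegenerate. It is not cyclic, so $F$ is infinite. For nonempty finite $A\subset F^\ast$ put
\[D:=\{m\in F\setminus\{1\}\mid q(1-m)=0\},\qquad U_A:=\bigcap_{a\in A}aD.\]
Thus $m\in U_A$ means $m\notin A$ and $q(a-m)=q(a)$ for all $a\in A$. These \emph{basic sets} contain $0$. They are closed under finite intersections and under multiplication by elements of $F^\ast$.

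\begin{lemma}[Turnwald \cite{T}]\label{lem:small}
Every basic set contains a nonzero element.
\end{lemma}
\begin{proof}
Let $\Lambda:=\{0\}\cup\{a^{-1}\mid a\in A\}$. By the Hales--Jewett theorem \cite{HJ}, there is $N$ such that every coloring of $\Lambda^N$ with $|V|$ colors has a monochromatic combinatorial line. Choose $t_1,\dots,t_N\in F$ with no vanishing nonempty subsum, and choose $s\in F$ different from all sums $\sum\lambda_it_i$ with $\lambda_i\in\Lambda$. Color $(\lambda_i)$ by $q(s-\sum\lambda_it_i)$. A monochromatic line yields $x,d\in F^\ast$ with $q(x-\lambda d)=q(x)$ for all $\lambda\in\Lambda$. Then $d/x\in U_A$.
\end{proof}

\begin{proposition}[Pstr\k{a}gowski]\label{prop:uniform}
For every basic set $U$ there is a basic set $U'$ such that $U'\subset xD$ for all $x\in F\setminus U$.
\end{proposition}
\begin{proof}
Choose a finite $T\subset F\setminus\{0,1\}$ such that $q(T)$ spans $V$ and every nontrivial zero pair is $(q(t),q(1-t))$ for some $t\in T$. Write $U=U_{A_0}$. Given $A_j$, use Lemma \ref{lem:small} to choose $c_j\ne0$ with $\{c_j\}\cup c_jT\subset U_{A_j}$, and put $A_{j+1}:=A_j\cup\{c_j\}\cup c_jT$. We show that $U':=U_{A_n}$ works.

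Let $x\notin U$. If $x\in A_n$, the claim holds by definition. Otherwise put
\[X_j:=\operatorname{span}\{q(a-x)+q(a)\mid a\in A_j\}\qquad(0\le j\le n).\]
Then $0\ne X_0\subset\dots\subset X_n$. For $a\in A_j$ and $b\in U_{A_j}$, applying (P1) to $(b-x)/(a-x)$ gives
\[\bigl(q(b-x)+q(a-x)\bigr)\bigl(q(a)+q(a-x)\bigr)=0.\]
Adding two such relations, we obtain
\begin{equation}\label{eq:perp}
q(b-x)+q(b'-x)\in X_j^\perp\qquad\text{for all }b,b'\in U_{A_j}.
\end{equation}

Suppose that $X_n\neq V$. Then $X_j=X_{j+1}=:X$ for some $j<n$. With $c:=c_j$ and $t\in T$, put
\[y_t:=q(ct-x)+q(c-x),\qquad z_t:=q(c-ct)+q(c-x).\]
We have $y_tz_t=0$ by (P1) and $y_t\in X^\perp$ by \eqref{eq:perp}. As $c,ct\in A_{j+1}$, we also have $y_t\equiv q(t)$ and $z_t\equiv q(1-t)$ modulo $X$. Hence $V=X+X^\perp$, and the sum is direct because $V$ is nondegenerate.

Let $p$ be the projection onto $X^\perp$. Then
\[p(q(t))\,p(q(1-t))=y_t\,p(z_t)=y_tz_t=0.\]
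Also $p(a)\,p(a+\eps)=p(a)(p(a)+\eps)=0$ for all $a$. So $p$ maps all zero pairs to zero pairs, and $V$ is decomposable by Lemma \ref{lem:recognize}(a). This is a contradiction.

Thus $X_n=V$. For $m\in U'$, we now get $q(m-x)=q(-x)$ from \eqref{eq:perp} with $b=m$ and $b'=0$. This says that $m\in xD$.
\end{proof}

We use the theorem of Kowalsky and D\"urbaum \cite{KD}, see \cite[Theorem B.1]{EP}, in the following form. Let $\mathcal N$ be a family of subsets of a field $F$ that is closed under finite intersections and multiplication by $F^\ast$, with $\bigcap\mathcal N=\{0\}\notin\mathcal N$. Suppose that for every $U\in\mathcal N$ there is $N\in\mathcal N$ with
\[N-N\subset U,\qquad N\cdot N\subset U,\qquad xy\in N\implies x\in U\text{ or }y\in U.\]
Then $\mathcal N$ is a basis of neighborhoods of $0$ for the topology of an archimedean absolute value or of a nontrivial Krull valuation.

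\begin{proposition}\label{prop:valuation}
There are a nontrivial valuation $v$ on $F$ and a value $\gamma>0$ such that $q(1-m)=0$ whenever $v(m)>\gamma$.
\end{proposition}
\begin{proof}
We apply the theorem to the basic sets. Their intersection is $\{0\}$ since $a\notin aD$, and $\{0\}$ is not basic by Lemma \ref{lem:small}. By scaling and intersecting, it suffices to treat the three conditions separately, and the first two only for $U=D$.

\emph{Differences.} Choose $s\ne0,1$ with $q(s-1)\ne q(s)$. If $m\in D\cap(1-s)D$, then $q(s-1+m)=q(s-1)$, so $1-m\notin sD$. Let $U'$ belong to $sD$ as in Proposition \ref{prop:uniform}. For $m'\in-U'$ we get $q(1-m+m')=q(1-m)=0$, that is, $m-m'\in D$.

\emph{Products.} Choose $s$ with $q(s)\ne0$. If $m$ and $m^{-1}$ both lie in $D$, then $q(m)=\eps$. This cannot hold for both $m$ and $sm$. Hence $0\ne m\in D\cap s^{-1}D$ implies $m^{-1}\notin D\cap sD$. If $U'$ belongs to $D\cap sD$, then $mU'\subset D$.

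\emph{The third condition.} Let $U'$ belong to $U=U_A$, and put $N:=\bigcap_{a\in A}aU'$. If $xy\in N$ and $x\notin U$, then $xy\in axD$ for all $a\in A$. So $y\in U$.

Therefore $\ker q=1-D$ is a neighborhood of $1$ for an archimedean absolute value or a nontrivial valuation. In the first case the completion of $F$ is $\mathbb R$ or $\mathbb C$. An element of $F^\ast$ that is a square in the completion can be approximated by squares of $F$, so it lies in $\ker q$. This gives $|V|\le2$, which is excluded.
\end{proof}

\section{Witt Rings of Fields}\label{sec:fields}

The following lemma is all that we need about residue characteristic $2$.

\begin{lemma}\label{lem:dyadic}
Let $E$ be a field of characteristic $0$ that is complete for a real valuation $v$ with $v(2)=1$. If $E$ has finitely many square classes, then it has at most two quaternion algebras up to isomorphism.
\end{lemma}
\begin{proof}
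First let $v$ be discrete with uniformizer $\pi$. If $v(s^2-1)>0$, then $s-1$ and $s+1$ both have positive value, so $v(s^2-1)\ge2v(\pi)$. Hence the elements $1+\pi t$, with $t$ running through representatives of the residue field, lie in distinct square classes. So the residue field is finite and $E$ is a local field, for which the claim is classical \cite[Section VI.2]{Lam}.

Now let the value group be dense. A given square class has a representative $x$ with $0<v(x)<\frac14$. Among the elements $1+xt^2$ with $0<v(t)<\frac14$, two with different $v(t)$ lie in the same square class, say
\[1+xt^2=s^2(1+xt'^2),\qquad v(t)<v(t').\]
Then $s$ is a unit, $u:=st'/t$ has positive value, and $xt^2(1-u^2)=s^2-1$. So $v(s^2-1)<\frac34$, which forces $v(s-1)=v(s+1)<\frac38$. Modulo squares,
\[x\equiv\frac{s+1}{s-1}\cdot\frac{1+u}{1-u}=\Bigl(1+\frac2{s-1}\Bigr)\Bigl(1+\frac{2u}{1-u}\Bigr).\]
Thus every square class contains an element $1+y$ with $v(y)>\frac12$.

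If $y\ne0$, apply this result to $y$ and write $y=z^2(1+y')$ with $v(y')>\frac12$. Then $v(z)>\frac14$ and
\[1+y=(1+z)^2+(z^2y'-2z),\qquad v(z^2y'-2z)>1.\]
So every square class contains an element $1-x$ with $v(x)>1$.

Let $1-x$ and $1-y$ be two such elements with $x,y\ne0$. By Hensel's lemma, $(1-x)+x(1-y)=1-xy$ is a square. Hence $(1-x,x(1-y))_E$ splits. As $(1-x,x)_E$ splits, so does $(1-x,1-y)_E$. Thus every quaternion algebra over $E$ splits.
\end{proof}

\begin{theorem}\label{thm:fields}
Every structure with a presentation is of elementary type. In particular, the Witt ring of every field of characteristic not $2$ with finitely many square classes is of elementary type.
\end{theorem}
\begin{proof}
We use induction on the order. By Lemma \ref{lem:pres}, we may assume that $V$ is indecomposable of order at least $2$ and has a presentation $(F,q)$ whose only compatible valuation ring is $F$.

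The characteristic of $F$ is not $2$. Otherwise, for a nonsquare $x$, the infinitely many elements $x+t^2$ would lie in distinct square classes.

Take $v$ and $\gamma$ as in Proposition \ref{prop:valuation}. The coarsening of $v$ by the convex subgroup generated by $\gamma$ is compatible, hence trivial. So this subgroup is the whole value group. Coarsening by the largest convex subgroup not containing $\gamma$, we may assume that $v$ is real-valued; the kernel of $q$ remains open.

Let $E$ be the completion. Then $q$ extends to a locally constant homomorphism $E^\ast\to V$, which satisfies (P1) by continuity. If the residue characteristic were not $2$, all principal units of $E$ would be squares, and $v$ would be compatible. So the residue characteristic is $2$. Since $E^{\ast2}$ is open and $F$ is dense, $E$ has finitely many square classes. Thus Lemma \ref{lem:dyadic} applies.

If $(x,y)_E$ splits, then $q(x)q(y)=0$: a solution of $xX^2+yY^2=Z^2$ shows that $(q(x),q(y))$ is trivial or of the form in (P1). By bilinearity and the Common Slot Theorem, $q(x)q(y)$ therefore depends only on the isomorphism class of $(x,y)_E$. So $V$ has at most two quaternions, and it is of elementary type by Lemma \ref{lem:recognize}(c) and (d).

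The second assertion follows from Lemma \ref{lem:pres}(a).
\end{proof}

\section{Value Groups of Index Two}\label{sec:index}

We now turn to arbitrary structures, beginning with three properties of those of elementary type.

\begin{lemma}\label{lem:et}
Let $V$ be a structure of elementary type.
\begin{enumerate}[label=(\alph*)]
\item If $V$ is nondegenerate, every linear form $\tau$ on $V$ vanishes on some $K(c)$.
\item Let $Y$ be a subspace and $f:Y\to B$ a linear map with $f(y)\in yV$ for all $y\in Y$. Then there is $h\in V$ with $f(y)=yh$ for all $y\in Y$.
\item Let $Y$ be a hyperplane with $K(c)\subset Y$ for all $c\notin Y$ and $K(b)\cap K(b')\not\subset Y$ for all $b,b'\in Y$. Then $Y^\perp\not\subset Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the construction of $V$. The initial structures have at most two quaternions, so their product is a bilinear form. For them, all three claims are linear algebra.

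(a): In a direct product, add the elements found in the factors. Let $V$ be the group extension of $H\ne0$. If $\tau(w)=0$ for some ramified $w$, take $c=w+\eps$. Otherwise $\ker\tau=H$, and any nonzero $c\in H$ will do.

(b): Let $S_y:=\{z\mid yz=f(y)\}$, a coset of $K(y)$. For $x\in S_b$, $x'\in S_c$ and $u\in S_{b+c}$ we have $b(x+u)=c(x'+u)$. If $z$ is given by (S2) with slots $b$ and $c$, then $z+u\in S_b\cap S_c\cap S_{b+c}$. Conversely, any family of cosets whose triple intersections of this form are nonempty defines a linear map $f$. So the claim depends only on the isomorphism class of $V$, and we may use the products of Definition \ref{def:et}.

In a direct product, the $i$-th component of $f$ factors through the projection of $Y$ to $V_i$, and induction applies.

Let $V$ be the group extension of $H$. Suppose that $Y$ contains a ramified $w$. Subtracting a map $y\mapsto yh$, we may assume $S_w=\{0,w+\eps\}$. Every $S_y$ meets $S_w$. So $Y$ is the union of the two subspaces defined by $f(y)=0$ and by $f(y)=y(w+\eps)$, and it equals one of them.

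If instead $Y\subset H$, the second component of $f(y)$ is $0$ or $y$. By the same argument, one alternative holds for all $y$. Subtracting $y\mapsto yt$ if necessary, we get $f(y)\in yH$, and induction applies.

(c): In a direct product, say $V_1\not\subset Y$. Then $V_2\subset Y$, and the hypotheses pass to $V_1$. In a group extension we have $\eps\notin Y$, so half of the ramified elements lie in $Y$. Two distinct ones $b,b'$ would have $K(b)\cap K(b')=0$. So $Y=\{0,b\}$ with $b$ ramified, and $b+\eps\in Y^\perp\setminus Y$.
\end{proof}

\begin{theorem}\label{thm:index2}
Let $V$ be a structure of order $n$ with a value group of index $2$. If all structures of order less than $n$ are of elementary type, then so is $V$.
\end{theorem}

For the proof, we may assume that $V$ is indecomposable and $n\ge2$, so that $V$ is nondegenerate. Let $H:=K(a)$ have index $2$, and write
\[aV=\{0,\alpha\},\qquad \Omega:=V\setminus H,\qquad P:=\{c\mid\alpha\in cV\}.\]
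Then $\Omega\subset P$, and (S2) with slots $a$ and $a+c$ shows that
\begin{equation}\label{eq:slot}
a+c\in P\iff K(c)\not\subset H.
\end{equation}
We put
\[Y:=\{c\mid c\notin P,\ a+c\in P\},\qquad N:=\{c\mid c\notin P,\ a+c\notin P\}.\]
For $b\in P$ and $y\in Y$, choose $z$ with $bz=(a+y)z=\alpha$. Then $yz\in\{0,\alpha\}$, and $y\notin P$ forces $yz=0$. Thus
\begin{equation}\label{eq:Y}
\text{for $b\in P$ and $y\in Y$ there is $z\in\Omega$ with $bz=\alpha$ and $yz=0$.}
\end{equation}
In particular $P+y=P$ for all $y\in Y$. It follows that $Y$ is a subspace.

\begin{lemma}\label{lem:local}
If $N=\emptyset$, then $V$ has two quaternions.
\end{lemma}
\begin{proof}
Here $P=V\setminus Y$. We first show that the product modulo $\alpha$ satisfies (S2). Only relations $bx=cx'+\alpha$ need attention. If $b\in P$, change $x$ so that $bx=cx'$, and apply (S2) in $V$. If $b\in Y$, then $K(b)\not\subset H$ by \eqref{eq:slot}, so we may assume $x\in\Omega$. Then $(a+b)x=cx'$, and we apply (S2) with slots $a+b$ and $c$.

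Let $M:=\{m\mid mV\subset\{0,\alpha\}\}$, which contains $a$. With the product modulo $\alpha$, the quotient $V/M$ is a nondegenerate structure of smaller order. So it is of elementary type.

Suppose that $b\in P\cap M^\perp$. Choose a linear form $\beta$ on $B$ with $\beta(\alpha)=1$. The form $z\mapsto\beta(bz)$ vanishes on $M$. By Lemma \ref{lem:et}(a), there is $c$ such that $cz\in\{0,\alpha\}$ implies $\beta(bz)=0$. But (S2) for $c\in P$, or \eqref{eq:Y} for $c\in Y$, yields $z$ with $cz\in\{0,\alpha\}$ and $bz=\alpha$. This contradiction shows $M^\perp\subset Y$, so $\dim Y\ge n-\dim M$.

As $\alpha\notin yV$ for $y\in Y$, we have $MY=0$ and $M\cap Y=0$. So $V=M\oplus Y$ satisfies the hypothesis of Lemma \ref{lem:recognize}(a). Hence $V=M$.
\end{proof}

From now on let $N\ne\emptyset$. Then $\eps\in H$: otherwise every $c\in H$ would have $c+\eps\in K(c)\setminus H$, so that $a+c\in P$ and $N=\emptyset$. By (S1), also $a\in H$. Put
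\[L:=\{c\in H\mid c,\ a+c\in P\},\qquad Z:=H\setminus L=Y\cup(a+Y)\cup N.\]
By \eqref{eq:slot}, the elements $c\in H$ with $K(c)\subset H$ form the set $\Pi:=(a+Y)\cup N$. For $w\in\Omega$ put $H_w:=K(w)\cap H$. Then
\[K(w)=\F_2(w+\eps)\oplus H_w,\qquad \bigcup_{w\in\Omega}H_w=Y\cup L.\]

\begin{lemma}\label{lem:mixed}
We have $L=\emptyset$.
\end{lemma}
\begin{proof}
\emph{Step 1: for $b,c\in L\cup\Omega$ there is $u\in H$ with $bu=cu=\alpha$.} Choose $z,z'$ with $bz=cz=\alpha$ and $(a+b)z'=(a+c)z'=\alpha$. If one of them lies in $H$, take it. Otherwise take $z+z'$.

For $c=w\in\Omega$, the element $h:=u+a$ shows that
\begin{equation}\label{eq:dominate}
\text{for $w\in\Omega$ and $b\in L$ there is $h\in H_w$ with $bh=\alpha$.}
\end{equation}

\emph{Step 2: every coset $C$ of $H_w$ in $H$ meets $Z$.} Suppose that $C\subset L$. We compare the numbers of pairs $(b,h)\in C\times H_w$ with $bh=0$ and with $bh=\alpha$. For each fixed $b$, they agree by \eqref{eq:dominate}. For fixed $h\in L$ they agree as well, since $hh'=\alpha$ for some $h'\in H_w$. For fixed $h\in Y$ there is no pair with $bh=\alpha$, while $h=0$ contributes $|C|$ pairs with $bh=0$. This is a contradiction.

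\emph{Step 3: $G_w:=H_w+Y$ depends only on $w$ modulo the span of $Z$.} Let $c\in\Pi$, $h\in H_w$ and $h'\in H_{w+c}$. Then $(h+h')w=ch'$. By (S2), the cosets $w+K(h+h')$ and $h'+K(c)$ meet. The second lies in $H$, so $h+h'\notin\Pi$. Thus the coset $h'+H_w$ avoids $\Pi$, and by Step 2 it meets $Y$. So $G_{w+c}\subset G_w$, with equality by symmetry. Finally, $\Pi$ and $Z$ have the same span.

\emph{Step 4: $Z$ is a subspace.} Note that $G_w\cap Z=Y$, because $L+Y=L$. Suppose that $b\in L$ lies in the span of $Z$. Take $w$ and $h$ as in \eqref{eq:dominate}. Then $(w+b)(h+a)=0$, so $h+a\in G_{w+b}=G_w$. This gives $a\in G_w\cap Z=Y$, which is false.

\emph{Step 5: a dimension count.} Suppose that $d:=|H/Z|\ge2$. Since $N\neq\emptyset$, we have $|Z/Y|\ge4$. For $b\in L$, the set $E_b:=\{w\in\Omega\mid b\in G_w\}$ is a nonempty union of cosets of $Z$, and $E_b\cap E_{b'}=\emptyset$ if $b+b'\in Z\setminus Y$. As $\Omega$ consists of $d$ cosets of $Z$, this gives $d\ge4$.

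For $b\in L$, define a nonzero real function on $\Omega$ by
\begin{align*}
\varphi_b(w)&:=\#\{y\in Y\mid w(b+y)=0\}-\#\{y\in Y\mid w(a+b+y)=0\}\\
&\phantom{:}=|H_w\cap Y|\cdot\bigl(1_{E_b}(w)-1_{E_{a+b}}(w)\bigr).
\end{align*}
These functions lie in a real vector space of dimension $d$. If $b+b'\in N$, then $\varphi_b$ and $\varphi_{b'}$ have disjoint supports.

If $b+b'\in L$, they are also orthogonal. Indeed, for $y,y'\in Y$, Step 1 applied to $b+y$ and $b+y+b'+y'$ yields $u\in H$ with $(b+y)u=\alpha$ and $(b'+y')u=0$. The translation $w\mapsto w+u$ interchanges the conditions $w(b+y)=0$ and $w(a+b+y)=0$, and it preserves the two conditions for $b'+y'$. So the contribution of $(y,y')$ to $\sum_w\varphi_b(w)\varphi_{b'}(w)$ vanishes.

Choosing one $b$ in each coset of $Y+\F_2a$ in $L$, we obtain at least $2(d-1)$ pairwise orthogonal functions. Hence $d\le2$, a contradiction.
\end{proof}

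\begin{proof}[Proof of Theorem \ref{thm:index2}]
By Lemmas \ref{lem:local}, \ref{lem:recognize}(d) and \ref{lem:mixed}, we may assume that $N\ne\emptyset$ and that $H_w\subset Y$ for all $w\in\Omega$. Put $X:=Y^\perp$.

\emph{Step 1: $yV=yY$ for $y\in Y$.} Given $w\in\Omega$, use \eqref{eq:Y} to find $z\in\Omega$ with $wz=\alpha$ and $yz=0$. Then $z+a=w+\eps+h$ for some $h\in H_w$. So $yw=y(\eps+h)=y(y+h)\in yY$. The claim follows because $\Omega$ spans $V$.

\emph{Step 2: $H$ is a structure.} Let $bx=cx'$ with $b,c,x,x'\in H$, and let $z$ be given by (S2). If $z\in\Omega$, then $K(b),K(c)\not\subset H$, so $b,c\in Y$. Applying \eqref{eq:Y} to $a+b$ and $c$ gives $z_0\in\Omega$ with $bz_0=cz_0=0$. We may then replace $z$ by $z+z_0\in H$.

So $H$ is of elementary type. If $Y=0$, we are done by Lemma \ref{lem:recognize}(b). We assume $Y\neq0$ and show that $V$ is decomposable. Lemma \ref{lem:et}(b), applied in $H$ to $y\mapsto yw$ for some $w\in\Omega$, yields an element $w_0\in\Omega\cap X$.

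\emph{Step 3: for $w\in\Omega\cap X$ and $y\in Y$, we have $K(w+y)=K(w)\cap K(y)$ and $wV\cap yV=0$.} The space $K(w+y)$ is spanned by $w+y+\eps$ and elements of $Y$, all of which lie in $K(w)$. This gives the first claim, and (S2) gives the second.

\emph{Step 4: $W:=K(w_0)$ is a structure with distinguished element $e:=w_0+\eps$.} We have $W=Y\oplus\F_2e$, and (S1) is clear. Let $bx=cx'$ with $b,c,x,x'\in W$. If $b\in Y$, choose $z$ with $(w_0+b)z=cz=bx$. By Step 3, $z+x\in W\cap K(b)$, so $z$ is as required. The case $c\in Y$ is symmetric. Otherwise $b+c\in Y$. We then solve (S2) in $W$ for $(b+c)x=c(x+x')$ and add $x$ to the solution.

So $W$ is of elementary type. By Step 1 and Lemma \ref{lem:et}(b), we get $V=W+X$.

\emph{Step 5: $W\cap X\not\subset Y$.} This is clear if $w_0\in W$. Otherwise we check the hypotheses of Lemma \ref{lem:et}(c) for $Y\subset W$. For $c\in W\setminus Y$, the set $K(c)\cap\Omega$ lies in $w_0+Y$ and so misses $W$. Hence $K(c)\cap W\subset Y$. For $b,b'\in Y$, choose $z$ with $(w_0+b)z=(a+b')z=bb'$. Then $z\in W$ by Step 3, and $z\in H$ because $a+b'\in\Pi$. So $z\in Y$ and $bz=b'z=bb'$. Therefore $e+b+b'+z$ is an element of $W\setminus Y$ in $K(b)\cap K(b')$.

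\emph{Step 6: the decomposition.} By Steps 4 and 5 and nondegeneracy, $V=X\oplus Y$. Let $e_X\in\Omega\cap X$ be the component of $e$ in $X$. Suppose that $xx'=yy'$ with $x,x'\in X$ and $y,y'\in Y$. Choose $z$ with $xz=(w_0+y)z=yy'$. By Step 3 we have $z\in W$, so $xz\in\{0,xe_X\}$. Thus $yy'\in e_XV\cap yV=0$. By Lemma \ref{lem:recognize}(a), $V$ is decomposable, contrary to our assumption.
\end{proof}

\begin{remark}
We finish by comparing these results with Theorem \ref{thm:LS}. Theorem \ref{thm:fields} contains part (b) and needs neither the search of \cite{LS} nor that of \cite{CM}. Its proof uses large configurations of field elements, for which (S2) offers no evident substitute. For part (a), Theorem \ref{thm:index2} reduces the problem to indecomposable structures in which the value group of every nonzero element has index at least $4$. We have no computer-free argument for these in orders $6$ and $7$.
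\end{remark}

\begin{thebibliography}{99}

\bibitem{CM} A. B. Carson and M. A. Marshall, Decomposition of Witt rings, \emph{Canad. J. Math.} 34 (1982), 1276--1302.

\bibitem{Efrat} I. Efrat, The Elementary Type Conjecture for maximal pro-$p$ Galois groups, arXiv:2509.10168 (2025).

\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem{Fitz} R. W. Fitzgerald, Combinatorial techniques and abstract Witt rings III, \emph{Pacific J. Math.} 148 (1991), 39--58.

\bibitem{FY} R. Fitzgerald and J. Yucas, Local factors of finitely generated Witt rings, \emph{Rocky Mountain J. Math.} 16 (1986), 619--627.

\bibitem{FYcomb} R. Fitzgerald and J. Yucas, Combinatorial techniques and abstract Witt rings I, \emph{J. Algebra} 114 (1988), 40--52.

\bibitem{HJ} A. W. Hales and R. I. Jewett, Regularity and positional games, \emph{Trans. Amer. Math. Soc.} 106 (1963), 222--229.

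\bibitem{JW} B. Jacob and R. Ware, Realizing dyadic factors of elementary type Witt rings and pro-2 Galois groups, \emph{Math. Z.} 208 (1991), 193--208.

\bibitem{KD} H.-J. Kowalsky and H. D\"urbaum, Arithmetische Kennzeichnung von K\"orpertopologien, \emph{J. Reine Angew. Math.} 191 (1953), 135--152.

\bibitem{Lam} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{LS} N. Lorenz and A. Sch\"onert, Normal quaternionic matrices and finitely generated Witt rings, arXiv:2505.14485 (2025).

\bibitem{Marshall} M. Marshall, \emph{Abstract Witt Rings}, Queen's Papers in Pure and Appl. Math. 57, Queen's University, 1980.

\bibitem{MY} M. Marshall and J. Yucas, Linked quaternionic mappings and their associated Witt rings, \emph{Pacific J. Math.} 95 (1981), 411--425.

\bibitem{P} P. Pstr\k{a}gowski, The Elementary Type Conjecture is true, arXiv:2612.34634 (2026).

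\bibitem{T} G. Turnwald, Multiplicative subgroups of finite index in a division ring, \emph{Proc. Amer. Math. Soc.} 120 (1994), 377--381.

\end{thebibliography}

\end{document}
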